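\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Gorenstein Lecture Hall Cones and Linear Recurrences]{Gorenstein Lecture Hall Cones, Linear Recurrences of Arbitrary Order, and Quadratic Units}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A17, 11B37, 52B20, 13H10}

\begin{document}

\begin{abstract}
Beck, Braun, K\"oppe, Savage, and Zafeirakopoulos showed that the $\ell$-sequences are the only positive solutions of second order linear recurrences with initial values $0,1$ whose lecture hall cones are Gorenstein in every dimension.

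We prove that the same is true among nondegenerate recurrences of all orders $r\ge2$ with initial values $0,\dots,0,1$, and that nondegeneracy is needed for every $r\ge3$. For arbitrary initial values, we show that a nondegenerate recurrent sequence whose cones are all Gorenstein is geometric, or satisfies $s_{n+1}=\ell s_n-s_{n-1}$, or has even order at least four and simple roots that are units of one real quadratic field. The last case does occur. For second order recurrences we also find the exact dimension in which the Gorenstein property is lost, and we give a logarithmic bound for it whose order of growth is best possible.
\end{abstract}

\maketitle

\tableofcontents

\section{Overview}

We use the arithmetic of linear recurrences to study which lecture hall cones remain Gorenstein as the dimension grows.

\subsection{Lecture hall partitions and Gorenstein cones}

Fix a sequence $\s=(s_n)_{n\ge1}$ of positive integers. The \emph{$\s$-lecture hall partitions} of length $n$ are the integer points of the cone
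\[
\CC_n^{(\s)}=\Big\{\la\in\R^n:\ 0\le\frac{\la_1}{s_1}\le\dots\le\frac{\la_n}{s_n}\Big\}.
\]
Let $f_n^{(\s)}(q)$ be the sum of $q^{\la_1+\dots+\la_n}$ over these points. For an integer $\ell\ge2$, the \emph{$\ell$-sequence} is given by $s_0=0$, $s_1=1$, and $s_{n+1}=\ell s_n-s_{n-1}$. Bousquet-M\'elou and Eriksson \cite{BME1,BME2} discovered that $\ell$-sequences satisfy
\begin{equation}\label{eq:product}
f_n^{(\s)}(q)=\prod_{i=1}^n\frac1{1-q^{e_i}}
\end{equation}
with $e_i=s_{i-1}+s_i$.

Any function $f$ of the form \eqref{eq:product} is \emph{self-reciprocal}: $f(1/q)=\pm q^mf(q)$ for some $m$. By work of Stanley \cite{St} (see \cite[Theorem 1.5]{BBKSZ}), $f_n^{(\s)}$ is self-reciprocal exactly when $\CC_n^{(\s)}$ is \emph{Gorenstein}. This means that the set of interior integer points of the cone is a translate of the set of all its integer points. The translation vector is the \emph{Gorenstein point}.

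We call the sequence $\s$ \emph{Gorenstein} if $\CC_n^{(\s)}$ is Gorenstein for all $n$. The property passes from each dimension to the lower ones (Theorem \ref{thm:criterion}). So if $\s$ is not Gorenstein, then $f_n^{(\s)}$ is self-reciprocal for only finitely many $n$. Our starting point is the following.

\begin{theorem}[Beck, Braun, K\"oppe, Savage, and Zafeirakopoulos \cite{BBKSZ}]\label{thm:old}
Let $\ell>0$ and $b\ne0$ be integers with $\ell^2+4b\ge0$, and let
\begin{equation}\label{eq:lucas}
s_0=0,\qquad s_1=1,\qquad s_{n+1}=\ell s_n+bs_{n-1}.
\end{equation}
Then $\s$ is Gorenstein if and only if $b=-1$.
\end{theorem}

This is the result on recurrences recorded in the surveys of Savage \cite{Sa} and Olsen \cite{Ol}, and we know of no earlier extension of it to higher order. Later work on the Gorenstein property \cite{HOT,KO,CCFL} gives criteria for the lecture hall \emph{polytope} of a given finite sequence.

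\subsection{Recurrences of arbitrary order}

We say that $\s$ is \emph{recurrent of order $r$} if
\begin{equation}\label{eq:rec}
s_n=b_1s_{n-1}+\dots+b_rs_{n-r}
\end{equation}
for all $n>r$, where the $b_i$ are integers, $b_r\ne0$, and $r$ is minimal. The \emph{roots} of $\s$ are those of $\chi(x)=x^r-b_1x^{r-1}-\dots-b_r$. As usual, $\s$ is \emph{nondegenerate} if no quotient of two distinct roots is a root of unity. Every sequence in Theorem \ref{thm:old} is nondegenerate, because its roots are real and have a positive sum. Thus Theorem \ref{thm:old} is the case $r=2$ of our main result.

\begin{theorem}\label{thm:main}
Let $r\ge2$, and let $b_1,\dots,b_r$ be integers with $b_r\ne0$. Define $\s$ by \eqref{eq:rec} for $n\ge2$, starting from
\begin{equation}\label{eq:initial}
s_{2-r}=\dots=s_0=0,\qquad s_1=1.
\end{equation}
Assume that $s_n>0$ for $n\ge1$ and that $\s$ is nondegenerate. Then $\s$ is Gorenstein if and only if it is an $\ell$-sequence. In all other cases there are only finitely many $n$ for which $f_n^{(\s)}(q)$ is self-reciprocal, and so only finitely many for which it has the form \eqref{eq:product}.
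\end{theorem}

Nondegeneracy cannot be dropped for any $r\ge3$ (Proposition \ref{prop:degenerate}). For example, the sequence $1,1,3,3,7,7,15,15,\dots$ satisfies $s_n=s_{n-1}+2s_{n-2}-2s_{n-3}$ with initial values $0,0,1$, and it is Gorenstein.

Theorem \ref{thm:main} rests on a result that allows any initial values. Scaling $\s$ does not change its cones, so we may remove a factor common to all terms.

\begin{theorem}\label{thm:general}
Let $\s$ be a nondegenerate recurrent sequence of positive integers, of order $r$, with $\gcd(s_1,s_2,\dots)=1$. If $\s$ is Gorenstein, then one of the following holds:
\begin{enumerate}[\upshape(a)]
\item $r=1$, and $s_n=\ell^{n-1}$ for some $\ell\ge1$;
\item $r=2$, $\chi(x)=x^2-\ell x+1$ for some $\ell\ge2$, and $s_1$ divides $s_2+1$;
\item $r\ge4$ is even, the roots of $\chi$ are simple and are irrational units of a single real quadratic field, and $\gcd(s_n,s_{n+1})$ grows exponentially.
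\end{enumerate}
Conversely, the sequences in {\upshape(a)} and {\upshape(b)} are Gorenstein.
\end{theorem}

Hence (a) and (b) give a complete classification whenever $r=2$, or $r$ is odd, or $\chi$ is irreducible, or $\chi$ has a repeated root, or $|b_r|\ne1$. Condition (c) is only necessary, and we do not list the Gorenstein sequences that satisfy it. It cannot be omitted: $2,7,182,8827,\dots$ is a nondegenerate Gorenstein sequence of order four (Example \ref{ex:four}).

Bousquet-M\'elou and Eriksson \cite{BME2} paid particular attention to sequences with coprime consecutive terms. In that setting we classify the Gorenstein recurrent sequences with no assumption of nondegeneracy (Theorem \ref{thm:coprime}).

\subsection{The last Gorenstein dimension}

For the sequence \eqref{eq:lucas} with $b\ne-1$, let $n_{\max}(\ell,b)$ be the largest $n$ such that $\CC_n^{(\s)}$ is Gorenstein. It is shown in \cite[Corollary 3.12]{BBKSZ} that $n_{\max}(\ell,b)\le5$ when $\gcd(\ell,b)=\gcd(\ell^2,b)$. We determine $n_{\max}$ in all cases and find that it is unbounded.

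\begin{theorem}\label{thm:threshold}
Let $\ell$, $b$, and $\s$ be as in Theorem \ref{thm:old}, with $b\ne-1$, and let $p_j=s_{j+1}/\gcd(s_j,s_{j+1})$. Then
\[
n_{\max}(\ell,b)=1+\min\{j\ge1:\ p_j\nmid b+\gcd(p_j,b)\}.
\]
If $\ell^2+4b>0$, then $n_{\max}(\ell,b)\le3+\log_\omega(2|b|)$, where $\omega=(1+\sqrt5)/2$. In all cases $n_{\max}(\ell,b)=O(\log(2|b|))$ with an absolute constant. There are pairs $(\ell,b)$ with $|b|\to\infty$ and $n_{\max}(\ell,b)\ge(\frac12+o(1))\log|b|$.
\end{theorem}

The proof of Theorem \ref{thm:old} in \cite{BBKSZ} begins by estimating $\gcd(s_n,s_{n+1})$ in terms of $\ell$ and $b$. In higher order we instead extract this gcd from the Gorenstein point. In Section \ref{sec:points} we show that the coordinates of that point eventually obey the recurrence of $\s$, which turns the Gorenstein condition into a factorization of exponential polynomials. Section \ref{sec:general} analyzes the factorization and proves Theorem \ref{thm:general}. Section \ref{sec:main} reduces it modulo a suitable prime and proves Theorem \ref{thm:main}. Section \ref{sec:degenerate} treats degenerate recurrences, and Section \ref{sec:threshold} proves Theorem \ref{thm:threshold}.

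\section{Gorenstein points of recurrent sequences}\label{sec:points}

\subsection{Background}

Throughout, we write
\[
g_n=\gcd(s_n,s_{n+1}),\qquad p_n=s_{n+1}/g_n,\qquad q_n=s_n/g_n,
\]
and we define rational numbers $c_n$ by
\begin{equation}\label{eq:c}
c_1=1,\qquad q_nc_{n+1}-p_nc_n=1.
\end{equation}

\begin{theorem}[{\cite[Corollary 2.6]{BBKSZ}, extending \cite{BME2}}]\label{thm:criterion}
The cone $\CC_n^{(\s)}$ is Gorenstein if and only if $c_1,\dots,c_n$ are integers. In that case they are the coordinates of its Gorenstein point.
\end{theorem}

An \emph{exponential polynomial} is a function on $\Z$ given by a finite sum $F(n)=\sum_\rho F_\rho(n)\rho^n$, with $\rho\in\C^*$ and $F_\rho\in\C[x]$. Its \emph{roots} are the $\rho$ with $F_\rho\ne0$. The $F_\rho$ are determined by the values $F(n)$ for large $n$. In particular, if $F(n)\ne0$ for all large $n$, then $F$ is not a zero divisor in the ring of exponential polynomials. We write $(\tau F)(n)=F(n+1)$.

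A recurrent sequence $\s$ extends uniquely to an exponential polynomial $S$. The set $\Omega$ of roots of $S$ is the set of roots of $\chi$, and $\rho$ has multiplicity $1+\deg S_\rho$ in $\chi$. We need five known facts; a general reference is \cite{EPSW}.

\begin{enumerate}[(F1)]
\item (Fatou.) If an exponential polynomial $F$ has $F(n)\in\Z$ for all large $n$, then $\prod_\rho(x-\rho)^{1+\deg F_\rho}\in\Z[x]$, where the product is over its roots. So the roots are algebraic integers. If they are all units, running the recurrence backwards gives $F(\Z)\subseteq\Z$.

\item (Skolem--Mahler--Lech.) A nonzero nondegenerate exponential polynomial has finitely many zeros.

\item (The Hadamard quotient theorem of Pourchet and van der Poorten \cite{vdP}.) Let $F$ and $H$ be exponential polynomials such that, for all large $n$, $F(n)$ is an integer and $H(n)$ is a nonzero integer dividing it. Then $F(n)/H(n)$ agrees with an exponential polynomial for all large $n$.

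\item (Evertse, van der Poorten and Schlickewei; see the appendix of \cite{FH} for a proof.) If $\s$ is a nondegenerate recurrent sequence of integers and $R=\max_{\rho\in\Omega}|\rho|>1$, then $|s_n|=R^{n+o(n)}$.

\item (Evertse \cite[Theorem 1]{Ev}.) Let $K$ be a number field, with absolute values $\|\cdot\|_v$ normalized to satisfy the product formula. Let $\Sigma$ be a finite set of places containing the archimedean ones, and let $H(X)=\prod_v\max_i\|x_i\|_v$ be the height. For fixed $m$, only finitely many projective points $X=(x_0:\dots:x_m)$ have coordinates that are algebraic integers of $K$ such that $x_0+\dots+x_m=0$, no proper nonempty subsum vanishes, and $\prod_i\prod_{v\in\Sigma}\|x_i\|_v\le H(X)^{1/2}$.
\end{enumerate}

\subsection{A test for second order recurrences}

In order two, the $c_n$ satisfy the recurrence of $\s$ up to an explicit error. For the initial values $0,1$, the divisibility condition below appears as a necessary condition in the proof of \cite[Theorem 3.11]{BBKSZ}.

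\begin{lemma}\label{lem:second}
Let $\s$ be a sequence of positive integers with $s_{n+1}=\ell s_n+bs_{n-1}$ for $n\ge2$, where $\ell,b\in\Z$. Put $h_j=\gcd(p_j,b)$. Then for $j\ge1$,
\begin{gather}
q_{j+1}=\frac{p_j}{h_j},\qquad p_{j+1}=\ell q_{j+1}+\frac b{h_j}\,q_j,\label{eq:pq}\\
c_{j+2}=\ell c_{j+1}+bc_j+\frac{b+h_j}{p_j}.\label{eq:error}
\end{gather}
Hence, for $n\ge2$, the cone $\CC_n^{(\s)}$ is Gorenstein if and only if $q_1\mid p_1+1$ and $p_j\mid b+h_j$ for $1\le j\le n-2$.
\end{lemma}

\begin{proof}
We have $p_{j+1}/q_{j+1}=(\ell p_j+bq_j)/p_j$. Since $p_j$ and $q_j$ are coprime, $\gcd(\ell p_j+bq_j,p_j)=h_j$. This gives \eqref{eq:pq}. Using \eqref{eq:c} twice,
\[
q_{j+1}c_{j+2}=1+p_{j+1}c_{j+1}=1+\ell q_{j+1}c_{j+1}+\frac b{h_j}(1+p_jc_j).
\]
Division by $q_{j+1}=p_j/h_j$ gives \eqref{eq:error}. The last claim follows from Theorem \ref{thm:criterion}.
\end{proof}

\subsection{The Gorenstein point obeys the recurrence}

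In higher order we show only that the error tends to zero. If it is an integer, it must then vanish. This device goes back to Pisot's work on powers close to integers \cite{Pi}.

\begin{lemma}\label{lem:growth}
Let $\s$ be a nondegenerate recurrent sequence of positive integers of order $r\ge2$. For each fixed $i\ge1$, we have $s_{n+i}/(s_np_n)\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Suppose first that $\Omega=\{\rho\}$. Then $\rho$ is a positive integer and $S_\rho$ is not constant. The fractions $p_n/q_n$ tend to $\rho$ and differ from $\rho$ for large $n$, so $p_n\to\infty$. Since $s_{n+i}/s_n\to\rho^i$, the claim follows.

Now let $|\Omega|\ge2$. The roots are not all roots of unity, so one has modulus greater than $1$, by Kronecker's theorem. By (F4), $s_{n+i}/s_n=e^{o(n)}$. It is therefore enough to show that $\liminf(\log p_n)/n>0$.

Suppose instead that $p_n=e^{o(n)}$ along an infinite set of $n$. Then $q_n=e^{o(n)}$ on this set too. Let $K=\Q(\Omega)$, and let $\Sigma$ consist of the archimedean places and the places dividing $b_r$. Choose a positive integer $z$ that clears the denominators of all the $S_\rho$, and put
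\[
y_\rho(n)=z\big(q_n\rho S_\rho(n+1)-p_nS_\rho(n)\big).
\]
These are algebraic integers whose conjugates have modulus at most $e^{o(n)}$, and
\[
\sum_{\rho\in\Omega}y_\rho(n)\rho^n=z(q_ns_{n+1}-p_ns_n)=0.
\]
For large $n$ at most one $y_\rho(n)$ is zero, because the quotients $\rho S_\rho(n+1)/S_\rho(n)$ have distinct limits. Choose a minimal vanishing subsum of nonzero terms. After passing to an infinite subset, we may assume that its index set $I$ does not depend on $n$. It contains two distinct roots $\rho_1,\rho_2$.

Let $X_n$ be the projective point with coordinates $y_\rho(n)\rho^n$, $\rho\in I$. The roots are $\Sigma$-units, so
\[
\prod_{\rho\in I}\prod_{v\in\Sigma}\|y_\rho(n)\rho^n\|_v\le e^{o(n)}.
\]
On the other hand $H(X_n)\ge H(\rho_1:\rho_2)^ne^{-o(n)}$, and $H(\rho_1:\rho_2)>1$ by nondegeneracy. So infinitely many distinct points $X_n$ satisfy the conditions of (F5), a contradiction.
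\end{proof}

\begin{proposition}\label{prop:identity}
Let $\s$ be a nondegenerate recurrent sequence of order $r\ge2$ that is Gorenstein. There are exponential polynomials $C,G,P,Q$ that agree with $c_n,g_n,p_n,q_n$, respectively, for all large $n$. On all of $\Z$ they satisfy $\chi(\tau)C=0$ and
\begin{gather}
G=S\cdot\tau C-C\cdot\tau S,\qquad S=GQ,\qquad \tau S=GP,\label{eq:factor}\\
Q\cdot\tau C-PC=1.\label{eq:bezout}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{eq:c}, $c_{n+1}/s_{n+1}-c_n/s_n=1/(s_np_n)$. Write $\chi(x)=\sum_i\chi_ix^i$. Since $\sum_i\chi_is_{n+i}=0$,
\[
\sum_{i=0}^r\chi_ic_{n+i}
=\sum_{i=0}^r\chi_is_{n+i}\Big(\frac{c_{n+i}}{s_{n+i}}-\frac{c_n}{s_n}\Big)
=\sum_{0\le j<i\le r}\chi_i\,\frac{s_{n+i}}{s_{n+j}\,p_{n+j}}.
\]
The left side is an integer, and the right side tends to zero by Lemma \ref{lem:growth}. So both vanish for large $n$, which gives $C$. The equation $g_n=s_nc_{n+1}-c_ns_{n+1}$ then gives $G$, and (F3) gives $P$ and $Q$. The identities hold for large $n$, hence on $\Z$.
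\end{proof}

\section{The Gorenstein condition and arbitrary initial values}\label{sec:general}

In Sections \ref{sec:one} and \ref{sec:several} we keep the hypotheses and notation of Proposition \ref{prop:identity}. Subtracting a constant multiple of $S$ from $C$ preserves \eqref{eq:factor} and \eqref{eq:bezout}. Since $G\ne0$, the function $C$ is not itself a constant multiple of $S$.

\subsection{Recurrences with one root}\label{sec:one}

\begin{proposition}\label{prop:one}
If $|\Omega|=1$, then $\chi(x)=(x-1)^2$.
\end{proposition}

\begin{proof}
The root $\rho$ is a positive integer, and $G(n)$ is a nonzero polynomial times $\rho^{2n}$. Since $g_n\le s_n$, we get $\rho=1$. So $S$ is a polynomial of degree $k=r-1\ge1$, and $C,G,P,Q$ are polynomials that take integer values on $\Z$.

Choose a constant $\kappa$ so that $B=C-\kappa S$ has degree $m<k$. Then $G=S\cdot\tau B-B\cdot\tau S$ has degree exactly $k+m-1$, so $P$ and $Q$ have degree $1-m$. As $P/Q=\tau S/S$ is not constant, $m=0$. Thus $Q(n)=a+dn$ with $a,d\in\Z$ and $d>0$. By \eqref{eq:bezout}, $P-Q=-1/B$ is constant. Comparing leading coefficients in $Q\cdot(\tau S-S)=(P-Q)S$ gives $P-Q=kd$, that is, $P(n)=Q(n+k)$.

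For $n\ge1$ we have $Q(n)s_{n+1}=Q(n+k)s_n$. Hence $Q(n)>0$ for all $n\ge1$, by downward induction. The integers $P(n)$ and $Q(n)$ are coprime by \eqref{eq:bezout}, so they equal $p_n$ and $q_n$ for all $n\ge1$. Comparing \eqref{eq:c} with \eqref{eq:bezout}, a second downward induction gives $C(1)=c_1=1$.

Suppose that $k\ge2$. At $n=0$, equation \eqref{eq:bezout} reads $a-1=(a+kd)C(0)$. Since $a+d\ge1$,
\[
-(a+kd)<-d\le a-1<a+kd.
\]
Therefore $C(0)=0$ and $a=1$. At $n=-1$, equation \eqref{eq:bezout} now says that $P(-1)=1+(k-1)d$ divides $1$, which is false. So $k=1$.
\end{proof}

\subsection{Recurrences with several roots}\label{sec:several}

Assume now that $|\Omega|\ge2$. We compare extreme terms in $S=GQ$, as one does for the Newton polytope of a product.

A \emph{weight} is a homomorphism $w:\C^*\to\R$ that is injective on $\Omega$. Weights exist in abundance. Indeed, $\C^*$ modulo roots of unity is a $\Q$-vector space, and $\Omega$ embeds in it by nondegeneracy. If $V$ is the span of $\Omega$, then every linear form on $V$ outside a finite union of hyperplanes extends to a weight.

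For a nonzero exponential polynomial $F$, let $F^w$ be the sum of the terms whose roots have the largest weight. If $F^w$ has only one root, then it is not a zero divisor, and so $(FH)^w=F^wH^w$ for every $H\ne0$.

\begin{lemma}\label{lem:split}
Every quotient $C_\rho/S_\rho$, $\rho\in\Omega$, is constant, and exactly two constants occur. They divide $\Omega$ into two classes. For each weight $w$, all the weights in one class are smaller than all the weights in the other. If $\eta_w$ is the root of largest weight in the lower class, then $G^w$ has the single root $\theta_w\eta_w$, where $\theta_w$ is the element of $\Omega$ of largest weight. Moreover, $\eta_w$ is a unit.
\end{lemma}

\begin{proof}
Fix $w$ and write $\theta=\theta_w$. Let $\kappa_w=C_\theta/S_\theta$ if this quotient is constant, and let $\kappa_w=0$ otherwise. Put $B=C-\kappa_wS\ne0$. For now, define $\eta=\eta_w\in\Omega$ to be the root of $B$ of largest weight. In $G=S\cdot\tau B-B\cdot\tau S$, the coefficient of $(\theta\eta)^n$ is
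\[
\eta\,S_\theta(n)B_\eta(n+1)-\theta\,B_\eta(n)S_\theta(n+1).
\]
If $\eta\ne\theta$, its leading coefficient is nonzero. If $\eta=\theta$, it is nonzero because the nonconstant rational function $B_\theta/S_\theta$ is not periodic. So $G^w$ has the single root $\theta\eta$.

By \eqref{eq:factor}, each of $P^w$ and $Q^w$ has the single root $1/\eta_w$. By (F1), both $\eta_w$ and $1/\eta_w$ are algebraic integers, so $\eta_w$ is a unit.

The same argument applies to $-w$. Thus $1/\eta_{-w}$ is the unique root of smallest weight of $P$ and of $Q$, and $w(\eta_w)\le w(\eta_{-w})$. If equality held, $P$ and $Q$ would have just one root, the same for both. Then $Q\cdot\tau S=PS$ would make the rational function $\rho S_\rho(n+1)/S_\rho(n)$ independent of $\rho\in\Omega$. This is impossible, since it tends to $\rho$. Hence $w(\eta_w)<w(\eta_{-w})$, and the two sets
\[
\{\rho\in\Omega:w(\rho)>w(\eta_w)\},\qquad\{\rho\in\Omega:w(\rho)<w(\eta_{-w})\}
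\]
cover $\Omega$. We have $C_\rho=\kappa_wS_\rho$ on the first set and $C_\rho=\kappa_{-w}S_\rho$ on the second. As $C$ is not a constant multiple of $S$, both sets are nonempty and $\kappa_w\ne\kappa_{-w}$. So the sets are disjoint, and they are the two classes. The second is then $\{\rho:w(\rho)\le w(\eta_w)\}$, so $\eta_w$ is the root described in the statement.
\end{proof}

\begin{proposition}\label{prop:several}
If $|\Omega|\ge2$, then the following hold.
\begin{enumerate}[\upshape(i)]
\item $K=\Q(\Omega)$ is a real quadratic field, and the roots of $\chi$ are simple and are irrational units. The conjugation $\rho\mapsto\rho'$ exchanges
\[
\Omega_+=\{\rho\in\Omega:|\rho|>1\}\quad\text{and}\quad\Omega_-=\{\rho\in\Omega:|\rho|<1\}.
\]
\item Write $S=S_++S_-$, where the roots of $S_\pm$ lie in $\Omega_\pm$. Then $C=\kappa_+S_++\kappa_-S_-$ for distinct constants $\kappa_\pm$, and
\begin{equation}\label{eq:G}
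G=(\kappa_+-\kappa_-)(S_-\cdot\tau S_+-S_+\cdot\tau S_-).
\end{equation}
\item The roots $\theta\in\Omega_+$ and $\eta\in\Omega_-$ of largest modulus in their sets are positive, and $g_n/(\theta\eta)^n$ has a positive limit.
\item $C$, $G$, and $Q$ take integer values on $\Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the quotients $\rho/\sigma$ with $\rho$ in one fixed class of Lemma \ref{lem:split} and $\sigma$ in the other. Every weight has the same sign on all of them. If two were linearly independent in $V$, some weight would be positive on one and negative on the other. So they span a one-dimensional subspace, and $\Omega$ lies on an affine line in $V$. Along this line one class precedes the other, and $\eta_w,\eta_{-w}$ are the two adjacent roots at which the class changes.

The Galois group of $K$ acts linearly on $V$ and faithfully on $\Omega$. An affine map of a line that permutes a finite set of at least two points either fixes that set pointwise or reverses its order. Hence $[K:\Q]\le2$. The unit $\eta_w/\eta_{-w}$ has infinite order, so $K$ is real quadratic, and conjugation reverses the order of $\Omega$.

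Since $S$ and $C$ have rational values, $S_{\rho'}$ and $C_{\rho'}$ are the conjugates of $S_\rho$ and $C_\rho$. So conjugation maps classes to classes. As it reverses the order, it exchanges the two classes, and $\eta_w'=\eta_{-w}$. Thus $\eta_w\eta_{-w}=\pm1$, and the line is the subspace spanned by $\eta_w$. Every root therefore has a positive power that is a power of $\eta_w$, and so is a unit.

Distinct roots are real and have distinct moduli, so $w=\log|\cdot|$ is a weight. For this weight $|\eta_w|<1<|\eta_{-w}|$, and the two classes are $\Omega_+$ and $\Omega_-$. This proves (ii). The unique roots of largest modulus of $S$ and $G$ are $\theta$ and $\theta\eta$. Both are positive, because $s_n$ and $g_n$ are.

Next we show that the roots are simple. By conjugation, $S_+$ and $S_-$ involve the same highest power $n^e$. Let $U_+$ and $U_-$ be its coefficients, which are linear combinations of the functions $\rho^n$. By \eqref{eq:G}, the coefficient of $n^{2e}$ in $G$ is a nonzero multiple of $U_-\cdot\tau U_+-U_+\cdot\tau U_-$. This has a unique root of largest modulus, namely the product of those of $U_+$ and $U_-$, so it is not a zero divisor. Hence $S=GQ$ involves a power of $n$ with exponent at least $2e$. So $e=0$, which completes (i) and (iii).

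Finally, write $Q=Q_1+Q_2$, where $Q_1$ collects the terms whose roots are units. In $GQ_2=S-GQ_1$, no root of the left side is a unit and every root of the right side is a unit. So $GQ_2=0$, and $Q_2=0$. Now (F1) gives (iv).
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{thm:general}]
If $r=1$, then (a) holds. In that case all $q_n=1$, so $\s$ is Gorenstein by \eqref{eq:c}. The sequences in (b) are Gorenstein by Lemma \ref{lem:second}, since $b+h_j=0$ when $b=-1$.

Let $\s$ be Gorenstein with $r\ge2$. If $r\ge3$, Proposition \ref{prop:one} shows that $|\Omega|\ge2$. By Proposition \ref{prop:several}, $r=2|\Omega_+|\ge4$, and $\theta\eta>1$ because $\theta>|\eta'|=1/\eta$. This gives (c). If $r=2$, then either $\chi(x)=(x-1)^2$, or the roots are positive conjugate units. Either way $\chi(x)=x^2-\ell x+1$ with $\ell\ge2$. Since $g_1$ divides every term, $g_1=1$. So $c_2=(s_2+1)/s_1$, and (b) holds.
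\end{proof}

\begin{example}\label{ex:four}
Define $a_n$ for $n\in\Z$ by $a_1=2$, $a_2=1$, and $a_{n+1}=4a_n-a_{n-1}$. Then
\[
(a_{-1},a_0,\dots,a_6)=(26,7,2,1,2,7,26,97),
\]
and $a_n$ is even for odd $n$. Put $s_n=\frac12a_na_{n+1}a_{n+2}$, so that $\s=(2,7,182,8827,\dots)$. With $\alpha=2+\sqrt3$ we have $2a_n=\alpha^{n-2}+\alpha^{2-n}$. So $\s$ is nondegenerate, with roots $\alpha^{\pm1},\alpha^{\pm3}$ and
\[
\chi(x)=x^4-56x^3+210x^2-56x+1.
\]
There is a solution $C$ of the same recurrence with
\[
(C(-1),C(0),\dots,C(4))=(77,3,1,4,105,5093).
\]
The function $a_nC(n+1)-a_{n+3}C(n)-1$ is a linear combination of the five functions $\alpha^{2in}$, $|i|\le2$. It vanishes for $-1\le n\le3$, so it vanishes identically. Hence $a_n$ and $a_{n+3}$ are coprime, $q_n=a_n$, $p_n=a_{n+3}$, and $c_n=C(n)\in\Z$. Thus $\s$ is Gorenstein.
\end{example}

\section{The Gorenstein condition and the initial values $0,\dots,0,1$}\label{sec:main}

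Let $\s$ be as in Theorem \ref{thm:main}. Then $S$ has $r-1$ consecutive zeros, so the order of $\s$ is exactly $r$. For $r=2$, Theorem \ref{thm:main} follows from Theorem \ref{thm:general}. It remains to exclude case (c). We assume throughout this section that $\s$ is Gorenstein and $r\ge4$, and we use the notation of Proposition \ref{prop:several}.

\subsection{Congruences between the roots}

Lagrange interpolation and \eqref{eq:initial} give
\begin{equation}\label{eq:binet}
S(n)=\sum_{\rho\in\Omega}x_\rho\rho^n,\qquad x_\rho=\frac{\rho^{r-2}}{\prod_{\xi\in\Omega\setminus\{\rho\}}(\rho-\xi)}.
\end{equation}
The positive units $\theta/|\rho|$, $\rho\in\Omega$, generate an infinite cyclic group. Let $\alpha>1$ be its generator, and define integers $j(\rho)$ and $A$ by
\[
|\rho|=\theta\alpha^{-j(\rho)},\qquad A=j(\theta').
\]
Then $\theta=\alpha^{A/2}$ and $j(\rho')=A-j(\rho)$. The $j(\rho)$ are distinct, lie in $[0,A]$, and have greatest common divisor $1$. In particular $A\ge3$. We have $j<A/2$ on $\Omega_+$ and $j>A/2$ on $\Omega_-$.

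\begin{lemma}\label{lem:congruence}
Let $\p$ be a prime ideal of $K$, and let $N>A/2$ be an integer not in $\p$. Suppose that $|j(\rho)-j(\sigma)|=N$ whenever two distinct roots $\rho,\sigma$ are congruent modulo $\p$. Then no two distinct roots are congruent modulo $\p$.
\end{lemma}

\begin{proof}
In this proof, \emph{integral} means integral at $\p$. By hypothesis, each residue class contains at most two roots. If it contains two, they are some $\rho\in\Omega_+$ and $\sigma\in\Omega_-$ with $j(\sigma)=j(\rho)+N$. We claim that
\[
E(n)=\sum_{\rho\in\Omega}j(\rho)x_\rho\rho^n-NS_-(n)
\]
is integral for all $n\in\Z$. A root that is alone in its class has $x_\rho$ integral. A congruent pair contributes
\[
j(\rho)(x_\rho\rho^n+x_\sigma\sigma^n)=j(\rho)\,\frac{h(\rho)-h(\sigma)}{\rho-\sigma},
\qquad h(x)=\frac{x^{n+r-2}}{\prod_{\xi\in\Omega\setminus\{\rho,\sigma\}}(x-\xi)}.
\]
Here $h$ is a quotient of polynomials with integral coefficients, and its denominator is invertible modulo $\p$ at $\rho$ and at $\sigma$. So the divided difference is integral, which proves the claim.

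Let $\partial$ be the operator on exponential polynomials that multiplies the term with root $\xi$ by $-\log_\alpha|\xi|$. It is a derivation and commutes with $\tau$. For $\rho\in\Omega$ the multiplier is $j(\rho)-A/2$. So at every zero $n$ of $S$,
\begin{equation}\label{eq:atzero}
\partial S(n)=E(n)+NS_-(n),\qquad C(n)=(\kappa_--\kappa_+)S_-(n).
\end{equation}
Let $2-r\le n\le-1$. Then $S(n)=S(n+1)=0$, and so $G(n)=0$. Applying $\partial$ to the first equation of \eqref{eq:factor} and using \eqref{eq:atzero},
\begin{align*}
\partial G(n)&=C(n+1)\,\partial S(n)-C(n)\,\partial S(n+1)\\
&=C(n+1)E(n)-C(n)E(n+1).
\end{align*}
This is integral, because $C$ has integer values. Applying $\partial$ to $S=GQ$ gives $\partial S(n)=Q(n)\,\partial G(n)$, which is integral because $Q$ has integer values. By \eqref{eq:atzero}, $S_-(n)$ is integral.

So $\sum_{\sigma\in\Omega_-}x_\sigma\sigma^n$ is integral for $r-2\ge r/2$ consecutive values of $n$. The $r/2$ elements of $\Omega_-$ are units and are pairwise incongruent. Inverting their Vandermonde matrix shows that $x_\sigma$ is integral for every $\sigma\in\Omega_-$. By \eqref{eq:binet}, no $\sigma\in\Omega_-$ is congruent to another root.
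\end{proof}

To contradict Lemma \ref{lem:congruence} we need a prime modulo which a given unit has a given order. The next lemma is a case of the classical theory of primitive divisors (compare Ward \cite{Wa}). We give the standard argument in order to identify the exception. Recall that $\omega=(1+\sqrt5)/2$.

\begin{lemma}\label{lem:primitive}
Let $\gamma$ be a unit of a real quadratic field with $|\gamma|>1$, and let $N\ge5$ be odd. Unless $N=5$ and $\gamma=-\omega^2$, there is a prime ideal modulo which $\gamma$ has order $N$.
\end{lemma}

\begin{proof}
Suppose that $\gamma$ has norm $-1$ and $\gamma^2$ has order $N$ modulo $\p$. Then $\gamma$ or $\gamma'=-1/\gamma$ has order $N$ modulo $\p$, so $\gamma$ has order $N$ modulo $\p$ or $\p'$. Since $\gamma^2\ne-\omega^2$, it is enough to treat units of norm $1$.

So let $L=\gamma+\gamma^{-1}\in\Z$. Then $|L|\ge3$ and $|\gamma|\ge\omega^2$. Write the cyclotomic polynomial as $\Phi_N(x)=x^{\varphi(N)/2}\Psi_N(x+x^{-1})$, and suppose that no suitable prime ideal exists.

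Let $\pi$ be a prime factor of the integer $\Psi_N(L)$, let $\p$ lie over $\pi$, and write $N=d\pi^i$ with $\pi\nmid d$. The order of $\gamma$ modulo $\p$ is $d$, so $i\ge1$. Since $\gamma^\pi\equiv\gamma^{\pm1}$, the odd number $d$ divides $\pi\mp1$. Thus $d<\pi$, and $\pi$ is the largest prime factor of $N$.

We check that $\pi^2\nmid\Psi_N(L)$. If $\pi\ge5$, then $\Psi_N(L)$ divides $\Psi_\pi(y)$, where $y=\gamma^{N/\pi}+\gamma^{-N/\pi}\equiv2\pmod\pi$. The polynomial $\Psi_\pi(2+x)$ is Eisenstein at $\pi$ and has degree at least two, so $\pi^2\nmid\Psi_\pi(y)$. If $\pi=3$, then $N\ge9$ is a power of $3$ and $\Psi_N(L)=y^3-3y+1$ with $y=\gamma^{N/9}+\gamma^{-N/9}$. This is never divisible by $9$. Therefore $|\Psi_N(L)|$ is at most the largest prime factor of $N$, and so at most $\varphi(N)+1$.

On the other hand, M\"obius inversion gives
\[
|\Psi_N(L)|\ge|\gamma|^{\varphi(N)/2}\prod_{d\mid N}(1-|\gamma|^{-d})
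\ge\omega^{\varphi(N)}\Big(1-\sum_{d\text{ odd}}\omega^{-2d}\Big)>\tfrac12\,\omega^{\varphi(N)},
\]
since the sum equals $1/\sqrt5$. This exceeds $\varphi(N)+1$ when $\varphi(N)\ge6$. Hence $N=5$ and $|L^2+L-1|\le5$. This forces $L=-3$, that is, $\gamma=-\omega^2$.
\end{proof}

\subsection{Failure of the Gorenstein condition in higher order}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $N=j(\sigma)$ be the largest odd value of $j$ on $\Omega$. If $A$ is odd, then $N=A$. If $A$ is even, then $A-N$ is also an odd value of $j$. In both cases $N>A/2$, and so $N\ge3$. As $N$ is odd, we can choose $\gamma=\pm\alpha$ with $\theta/\sigma=\gamma^N$.

We claim that there is no prime ideal $\p$ modulo which $\gamma$ has order $N$. Such a $\p$ would not contain $N$, since multiplicative orders in a finite field are prime to the characteristic. Suppose that two distinct roots are congruent modulo $\p$ and their values of $j$ differ by $i$. Then $\gamma^i\equiv\pm1$, so $N\mid i$. Since $0<i\le A<2N$, we get $i=N$. Thus Lemma \ref{lem:congruence} applies, and it contradicts $\theta\equiv\sigma\pmod\p$. This proves the claim.

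By Lemma \ref{lem:primitive}, either $N=3$, or $N=5$ and $\gamma=-\omega^2$.

\smallskip
\emph{Suppose that $N=3$.} Then $A$ is $3$ or $4$. By the claim, every prime ideal dividing $\gamma^2+\gamma+1$ divides $3$.

If $A=3$, then $\sigma=\theta'$ and $\theta=|\eta'|^3$, so $\gamma=\eta'/\eta$. Put $t=\eta+\eta'$. If $\eta$ has norm $1$, then $\gamma+1+\gamma^{-1}=t^2-1$ with $|t|\ge3$. If $\eta$ has norm $-1$, then $\gamma+1+\gamma^{-1}=-(t^2+1)$ with $t\ne0$. Each of these has a prime factor other than $3$, a contradiction.

If $A=4$, then $j$ takes the values $0,1,3,4$. So $\theta=\alpha^2$, $\sigma=\eta=\alpha^{-1}$, and $\gamma=\alpha$. Put $t=\alpha+\alpha'\ge1$. If $\alpha$ has norm $-1$, then $\gamma^2+\gamma+1$ has norm $t^2+3$. This exceeds $3$ and is not divisible by $9$, a contradiction. If $\alpha$ has norm $1$, then $\Omega=\{\alpha^{\pm1},\alpha^{\pm2}\}$. By \eqref{eq:G}, $G$ is a linear combination of $\alpha^n$, $1$, and $\alpha^{-n}$. Since $G(-2)=G(-1)=0$, the recurrence with these three roots gives $G(1)=(t+1)G(0)$. This contradicts $G(1)Q(1)=s_1=1$, because $G(0)$ and $Q(1)$ are integers.

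\smallskip
\emph{Suppose that $N=5$ and $\gamma=-\omega^2$.} Then $K=\Q(\sqrt5)$, in which $2$ and $3$ are inert, and $\alpha^2-3\alpha+1=0$. Since $\sigma<0<\eta$, we have $A/2<j(\eta)<5$. So $A$ is $5$ or $6$.

If $A=5$, we work modulo $2$, where $\alpha$ has order $3$. The values of $j$ at distinct congruent roots differ by $3$. There are at least four roots and only three nonzero residue classes, so two roots are congruent. This contradicts Lemma \ref{lem:congruence}, applied with the integer $3$.

If $A=6$, then $\theta=\alpha^3$, $\eta=\alpha^{-1}$, and $\sigma=-\alpha^{-2}$. These three roots and their conjugates make up $\Omega$. Modulo $3$ we have $\alpha^2\equiv-1$, so the roots fall into the three classes
\[
\{\alpha^3,\alpha^{-1}\},\qquad\{-\alpha^2,-\alpha^{-2}\},\qquad\{\alpha,\alpha^{-3}\}.
\]
In each class the values of $j$ differ by $4$. This contradicts Lemma \ref{lem:congruence}, applied with the integer $4$.

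So case (c) of Theorem \ref{thm:general} does not occur for the initial values \eqref{eq:initial}.
\end{proof}

\section{The Gorenstein condition and degenerate recurrences}\label{sec:degenerate}

We first show that Theorem \ref{thm:main} fails in every order $r\ge3$ if degenerate sequences are allowed.

\begin{proposition}\label{prop:degenerate}
For $m\ge2$, the sequence with $\chi(x)=(x-1)(x^m-m)$ and initial values \eqref{eq:initial} is positive and Gorenstein.
\end{proposition}

\begin{proof}
We have $\sum_{n\ge1}s_nx^n=x/((1-x)(1-mx^m))$. So for $n=(i-1)m+j$ with $i\ge1$ and $1\le j\le m$, the term $s_n$ equals $a_i=1+m+\dots+m^{i-1}$. We claim that $c_n=(m+1)(a_i-1)+j$. This is true for $n=1$. If $j<m$, then $p_n=q_n=1$ and \eqref{eq:c} holds. If $j=m$, then $q_n=a_i$ and $p_n=a_{i+1}=ma_i+1$, and
\[
a_i\big((m+1)a_{i+1}-m\big)-a_{i+1}\big((m+1)a_i-1\big)=a_{i+1}-ma_i=1.\qedhere
\]
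\end{proof}

When consecutive terms are coprime, a classification is possible for all recurrent sequences.

\begin{theorem}\label{thm:coprime}
Let $\s$ be a recurrent sequence of positive integers, possibly degenerate, with $g_n=1$ for all $n$. Then $\s$ is Gorenstein if and only if $s_1\mid s_2+1$ and the numbers $u_n=(s_{n-1}+s_{n+1})/s_n$, $n\ge2$, form a periodic sequence of integers.
\end{theorem}

\begin{proof}
By \cite[Theorem 2.8]{BBKSZ}, a sequence with all $g_n=1$ is Gorenstein if and only if $s_1\mid s_2+1$ and all $u_n$ are integers; in that case $c_{n+1}=u_nc_n-c_{n-1}$. So we assume that $\s$ is Gorenstein and prove periodicity.

Choose $M\ge1$ so that the $M$th powers of the roots generate a torsion-free group. For each integer $u$, (F2) shows that on each residue class modulo $M$, the function $S(n-1)+S(n+1)-uS(n)$ either vanishes identically or has finitely many zeros. So on each class, $u_n$ is either constant or tends to infinity. Call an index \emph{large} if its class is of the second kind. We must show that there are no large indices.

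Put $[i,j]=s_ic_j-s_jc_i$, which is a positive integer for $i<j$. We have $[i,i]=0$, $[i,i+1]=1$, and $[i,j+1]=u_j[i,j]-[i,j-1]$. So $[i,j]$ is determined by $u_{i+1},\dots,u_{j-1}$. For $i<j<k$, the three-term relations among $2\times2$ determinants give
\begin{gather*}
[i,k]=u_j[i,j][j,k]-[i,j-1][j,k]-[i,j][j+1,k],\\
s_j[i,k]=s_i[j,k]+s_k[i,j].
\end{gather*}
Suppose that large indices exist, and let $i<j<k$ run through consecutive ones. Their gaps are at most $M$, so all the brackets on the right sides are bounded. The first identity shows that $[i,k]\to\infty$. The second then shows that $(s_i+s_k)/s_j\to\infty$.

Positive integers cannot decrease forever, so $s_i\le s_j$ for arbitrarily late triples. From a sufficiently late such triple onward, the terms at large indices increase, and so $s_k/s_j\to\infty$. Then $\s$ grows faster than any exponential along the large indices, which is impossible for a recurrent sequence.
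\end{proof}

\section{The last Gorenstein dimension for second order recurrences}\label{sec:threshold}

In this section $\s$ is the sequence \eqref{eq:lucas}, with $\ell>0$, $b\ne0,-1$, and $\ell^2+4b\ge0$. We use the notation $h_j=\gcd(p_j,b)$ of Lemma \ref{lem:second}. The bound on $g_j$ in the next proof is a variant of \cite[Lemma 3.9]{BBKSZ}.

\begin{lemma}\label{lem:pbound}
Suppose that $\ell^2+4b>0$. Then $p_j\ge\omega^{j-1}$ if $b>0$, and $p_j\ge\omega^j$ if $b<0$.
\end{lemma}

\begin{proof}
Let $\rho,\sigma$ be the roots, and put $d=\gcd(\ell^2,b)$. In the ring of algebraic integers, $g_j$ divides $s_{j+1}-\sigma s_j=\rho^j$, and likewise $\sigma^j$. The sum and product of $\rho^2/d$ and $\sigma^2/d$ are the coprime integers $(\ell^2+2b)/d$ and $(b/d)^2$. So $\rho^2/d$ and $\sigma^2/d$ are coprime algebraic integers, and $g_j^2\mid d^j$. Hence $p_j\ge y_{j+1}$, where the numbers $y_j=s_jd^{-(j-1)/2}$ satisfy
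\[
y_0=0,\qquad y_1=1,\qquad y_{j+1}=\frac{\ell}{\sqrt d}\,y_j+\frac bd\,y_{j-1}.
\]
If $b>0$, both coefficients are at least $1$, so $y_{j+1}\ge\omega^{j-1}$. If $b<0$, the discriminant $(\ell^2+4b)/d$ is a positive integer, so $\ell^2/d\ge5$. Both roots of this recurrence are then positive and the larger is at least $\omega$. So $y_{j+1}\ge\omega^j$.
\end{proof}

\begin{lemma}\label{lem:consecutive}
If $b\le-2$, then $b+h_j$ and $b+h_{j+1}$ are not both zero.
\end{lemma}

\begin{proof}
Suppose that both vanish, and let $\pi$ be a prime factor of $b$. Then $\pi$ divides $p_j$, and by \eqref{eq:pq} it divides $p_{j+1}=\ell q_{j+1}-q_j$. Since $\pi\nmid q_j$, we get $\pi\nmid\ell$. But then $s_{j+1}\equiv\ell^j\not\equiv0\pmod\pi$, although $p_j\mid s_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Since $q_1=1$, the formula for $n_{\max}$ is a restatement of Lemma \ref{lem:second}. For the upper bounds, let $\CC_n^{(\s)}$ be Gorenstein, with $n\ge4$.

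Assume first that $\ell^2+4b>0$. If $b>0$, then $\omega^{n-3}\le p_{n-2}\le b+h_{n-2}\le2b$. If $b\le-2$, Lemma \ref{lem:consecutive} gives $j\in\{n-3,n-2\}$ with $b+h_j\ne0$, and then $\omega^{n-3}\le p_j\le|b+h_j|<|b|$. In both cases $n\le3+\log_\omega(2|b|)$.

Now assume that $\ell^2+4b=0$. Then $\ell=2t$, $b=-t^2$, and $s_j=jt^{j-1}$ for an integer $t\ge2$. Put $v_j=\gcd(j,t)$. We have $q_j=j/v_j$ and $p_j=t(j+1)/v_j$, so $h_j=tv_{j+1}/v_j$ by \eqref{eq:pq}. By Lemma \ref{lem:second}, $\CC_n^{(\s)}$ is Gorenstein if and only if
\begin{equation}\label{eq:double}
tv_{i-1}\equiv v_i\pmod i\qquad\text{for }2\le i\le n-1.
\end{equation}
Let $\pi\le(n-1)/2$ be an odd prime not dividing $t$. Taking $i=\pi$ and $i=2\pi$ gives
\[
tv_{\pi-1}\equiv1,\qquad tv_{2\pi-1}\equiv v_2\pmod\pi.
\]
If $v_{\pi-1}=\pi-1$, then $\pi\mid t+1$. If $v_{2\pi-1}=2\pi-1$, then $\pi\mid t+v_2$. Otherwise $v_2v_{\pi-1}$ and $v_{2\pi-1}$ are both less than $\pi$. They are congruent modulo $\pi$, so they are equal. As $\pi-1$ and $2\pi-1$ are coprime, this gives $v_{\pi-1}=1$ and $\pi\mid t-1$.

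Thus every prime up to $(n-1)/2$ divides $(t-1)t(t+1)(t+2)$, which is at most $2b^2$. Chebyshev's estimate for the product of these primes gives $n=O(\log|b|)$.

Finally, let $t=\lcm(1,2,\dots,m)$. Then \eqref{eq:double} holds for $2\le i\le m$, so $n_{\max}(2t,-t^2)\ge m+1$. By the prime number theorem, $\log|b|=2\log t\sim2m$.
\end{proof}

\section{Concluding remarks}

We have shown that the $\ell$-sequences keep their special position among nondegenerate recurrences of every order $r\ge2$ with initial values $0,\dots,0,1$. The results transfer directly to Ehrhart theory. By \cite[Theorem 4.1]{BBKSZ}, the rational polytope $\{\la\in\CC_n^{(\s)}:\la_n\le1\}$ has a symmetric $h^*$-vector exactly when $\CC_n^{(\s)}$ is Gorenstein. So for the sequences of Theorem \ref{thm:main}, symmetry holds in infinitely many dimensions only when $\s$ is an $\ell$-sequence. For those of Theorem \ref{thm:threshold}, it holds exactly when $n\le n_{\max}(\ell,b)$.

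Three questions remain open. First, which sequences in case (c) of Theorem \ref{thm:general} are Gorenstein, and are there any of order greater than four? Second, what are the degenerate Gorenstein recurrent sequences whose consecutive terms are not always coprime? Proposition \ref{prop:degenerate} shows that their roots need not be units. Third, is there an explicit bound for the last Gorenstein dimension in Theorem \ref{thm:main} when $r\ge3$? Our proof gives none, because (F4) and (F5) are ineffective.

\end{document}
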